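\documentclass[preprint,12pt,nopreprintline]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\UU}{\mathcal U}

\begin{document}
\begin{frontmatter}

\title{Median stability and the ball fixed point property in preduals of \texorpdfstring{$L_1$}{L1}}
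\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real or complex Grothendieck $G$-space has the ball fixed point property exactly when it is isometric to $C(K)$ for an extremally disconnected compact space $K$. This extends the theorems of Barroso for $C(K)$ and of DiPaulo for $C_0(L)$, and covers all AM-spaces and $C_\sigma$-spaces. The real case follows from a converse of Baillon's theorem: a closed convex set of bounded functions which is stable under the pointwise median is hyperconvex as soon as its balls have the fixed point property. We then show that the characterization is false for general preduals of $L_1$, over both scalar fields. We determine which of the real hyperplanes $\{x\in\ell_\infty:\lim_{\UU}x_n=\sum a_nx_n\}$, $\|a\|_1\le1$, have the property. They include a simplex space which is not a $C(K)$-space, and a space whose unit ball has no extreme point although every nonempty intersection of its closed balls has the fixed point property.
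\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:int}

A map between metric spaces is \emph{nonexpansive} if it does not increase distances, and a metric space has the \emph{fixed point property} (FPP) if each of its nonexpansive self-maps fixes a point. For supremum norms, the main source of this property is hyperconvexity. A metric space is \emph{hyperconvex} if every family of closed balls $B(x_i,r_i)$ with
\[
 d(x_i,x_j)\le r_i+r_j\qquad\text{for all }i,j
\]
has a common point. Extending results of Sine \cite{Sine} and Soardi \cite{Soardi}, Baillon \cite{Baillon} proved that nonempty bounded hyperconvex spaces have the FPP. By the Nachbin--Goodner--Kelley theorem, a real Banach space is hyperconvex if and only if it is linearly isometric to $C(K)$ with $K$ compact and extremally disconnected; see \cite{Kelley} and \cite[Theorem~2.3]{AJLMS}.

This paper studies how far the converse of Baillon's theorem holds. The natural setting is the class of \emph{$L_1$-preduals}, the Banach spaces whose dual is isometric to some $L_1(\mu)$. Indeed, by a theorem of Lindenstrauss \cite[Theorem~6.1]{Lin}, a real Banach space is an $L_1$-predual if and only if every \emph{finite} family of pairwise intersecting closed balls has a common point.

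We write $\K$ for $\R$ or $\CC$, and $B_X$ for the closed unit ball of $X$. Topological spaces are Hausdorff, function spaces carry the supremum norm, and all arguments are in ZFC.

\subsection{The problem for \texorpdfstring{$L_1$}{L1}-preduals and the main results}

Following Avil\'es, Jap\'on, Lennard, Mart\'inez-Cervantes, and Stawski \cite{AJLMS}, we say that a Banach space has the \emph{ball fixed point property} (BFPP) if its unit ball, and hence each of its closed balls, has the FPP. Those authors asked whether the BFPP of the real space $C(K)$ forces $K$ to be extremally disconnected. Barroso \cite[Theorem~1.2]{Barroso} proved that it does. DiPaulo \cite{DiPaulo} then showed that $C_0(L)$ fails the BFPP for every noncompact locally compact space $L$.

\begin{definition}
A \emph{$G$-space} over $\K$ is a Banach space linearly isometric to
\begin{equation}
 \{f\in C(S,\K): f(s_i)=\lambda_if(t_i)\text{ for all }i\in I\},
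 \label{eq:G}
\end{equation}
where $S$ is compact and $(s_i,t_i,\lambda_i)_{i\in I}$ is any family in $S\times S\times\K$.
\end{definition}

These spaces were introduced by Grothendieck \cite{Gro}, and they are $L_1$-preduals; see \cite{LW} and, for complex scalars, \cite{Olsen}. They include the spaces $C_0(L)$, the $C_\sigma$-spaces, and all AM-spaces. In general a $G$-space has no unit, no order, and no multiplication.

\begin{theorem}[Main result]
\label{thm:main}
A nonzero $G$-space over $\K$ has the BFPP if and only if it is linearly isometric to $C(K,\K)$ for an extremally disconnected compact space $K$.
\end{theorem}

The real case has a form which mentions no representation by functions. A \emph{majority operation} on $X$ is a map $m:X^3\to X$ such that
\[
 m(x,x,y)=m(x,y,x)=m(y,x,x)=x\qquad(x,y\in X).
\]
We give $X^3$ the maximum norm.

\begin{theorem}[Metric form]
\label{thm:majority}
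A real Banach space is hyperconvex if and only if it has the BFPP and admits a nonexpansive majority operation.
\end{theorem}

Under the known analogy between hyperconvex spaces and complete lattices \cite{KP}, this corresponds to the theorem of Tarski and Davis that a lattice is complete exactly when its order-preserving self-maps have fixed points \cite{Davis}.

These results suggest that every $L_1$-predual with the BFPP might be a $C(K)$-space. We disprove this. Fix a free ultrafilter $\UU$ on $\N=\{1,2,\dots\}$ and write $x(\UU)=\lim_{\UU}x_n$. For $a\in\ell_1$ with $\|a\|_1\le1$, put
\begin{equation}
 W_a=\Big\{x\in\ell_\infty: x(\UU)=\sum_{n}a_nx_n\Big\}.
 \label{eq:W}
\end{equation}
These spaces are $L_1$-preduals, analogous to the hyperplanes of $c$ studied in \cite{CMP}. The space $W_0$ fails the BFPP by \cite{DiPaulo}.

\begin{theorem}[Failure beyond $G$-spaces]
\label{thm:hyperplanes}
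The real space $W_a$ has the BFPP if and only if
\[
 \{n:a_n<0\}\in\UU\qquad\text{or}\qquad\|a\|_1=1.
\]
Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\{n:a_n<0\}\in\UU$, then every nonempty intersection of closed balls of $W_a$ has the FPP, and $B_{W_a}$ has no extreme point;
\item for $a=(\frac12,\frac12,0,0,\dots)$, both the real and the complex space $W_a$ have the BFPP, and neither is linearly isometric to a space $C(K,\K)$.
\end{enumerate}
\end{theorem}

The real space in (b) contains the constants, so it is the space of continuous affine functions on a Choquet simplex. The usual classes of real $L_1$-preduals, as listed in \cite{LW}, either consist of $G$-spaces or contain all such simplex spaces. Theorems~\ref{thm:main} and~\ref{thm:hyperplanes} therefore decide, for each of these classes, whether Barroso's characterization extends to it.

\subsection{From delayed profiles to relaxed balls}

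Transfinite shifts entered the subject in \cite[Theorem~4.1]{AJLMS}. Barroso \cite{Barroso} records the deficits of a function in two increasing ordinal profiles, delays them, and builds a new function from the delayed profiles. DiPaulo \cite{DiPaulo} uses a single profile. We take the idea of delayed deficits from these papers, and Lemma~\ref{lem:chain} is an abstract form of the one-profile construction. The recursion in Proposition~\ref{prop:unit} is modelled on the sign extension of \cite[Proposition~4.4]{Barroso}.

Those constructions use Urysohn functions, which a $G$-space need not contain. We replace them in two steps. First, the FPP itself is shown to produce pointwise truncations onto balls. Second, given a well-ordered family of pairwise intersecting balls and a function $f$, we enlarge each ball by the deficit of $f$ on the earlier ones, and truncate $f$ into all the enlarged balls at once. The corrections are bounded by the jumps of a bounded increasing profile, so only finitely many of them exceed a given $\varepsilon>0$. This keeps the result inside the space. For $C(K)$ the second step alone gives a short proof of Barroso's theorem, with no use of $F$-spaces or Boolean gaps.

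Section~\ref{sec:tools} collects the tools on profiles and products. Section~\ref{sec:median} proves the converse of Baillon's theorem and deduces the real characterizations. Section~\ref{sec:complex} completes the proof of Theorem~\ref{thm:main} and treats vector-valued functions. Section~\ref{sec:hyperplanes} proves Theorem~\ref{thm:hyperplanes}.

\section{Deficit profiles and fixed points in products}
\label{sec:tools}

We use without comment that the FPP passes to nonexpansive retracts. The supremum of an empty set of nonnegative numbers is $0$, and ``increasing'' is meant in the weak sense.

\subsection{Jumps and averages along a chain}

For a bounded increasing family $(d_\alpha)_{\alpha<\delta}$ of nonnegative numbers, indexed by an ordinal, put $d_\alpha^-=\sup_{\beta<\alpha}d_\beta$. We call $d_\alpha-d_\alpha^-$ the \emph{jump} at $\alpha$.

\begin{lemma}[Summation of jumps]
\label{lem:jumps}
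For every $\alpha<\delta$ one has $\sum_{\beta\le\alpha}(d_\beta-d_\beta^-)=d_\alpha$. The sum of all the jumps is $\sup_{\alpha<\delta}d_\alpha$.
\end{lemma}

\begin{proof}
A sum of nonnegative terms over $\beta<\alpha$ is the supremum, over $\gamma<\alpha$, of the sums over $\beta\le\gamma$. If the formula holds below $\alpha$, the jumps before $\alpha$ therefore add up to $d_\alpha^-$, and the formula holds at $\alpha$. The same observation with $\alpha=\delta$ gives the last assertion.
\end{proof}

\begin{lemma}[Averaging along a chain]
\label{lem:chain}
Let $C$ be a nonempty closed bounded convex subset of a Banach space, and let $r>0$. Suppose that points $y_\alpha\in C$ and convex nonexpansive functions $d_\alpha:C\to[0,\infty)$, $\alpha<\delta$, satisfy:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d_\alpha\le d_\beta$ and $d_\alpha(y_\beta)=0$ whenever $\alpha\le\beta$;
\item $\sup_\alpha d_\alpha(f)\ge r$ for every $f\in C$;
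\item $\big\|\sum_{i=1}^nc_i(y_{\alpha_i}-y_{\alpha_{i-1}})\big\|\le r\max_i|c_i|$ whenever $\alpha_0<\dots<\alpha_n$ and $c_1,\dots,c_n\in\R$.
\end{enumerate}
Then $C$ fails the FPP.
\end{lemma}

\begin{proof}
For $f\in C$, let $w_\alpha(f)$ be the jumps of the family $\min\{1,d_\alpha(f)/r\}$. By (ii) and Lemma~\ref{lem:jumps} they add up to $1$. Hence
\[
 Tf=\sum_{\alpha<\delta}w_\alpha(f)y_\alpha
\]
belongs to $C$.

Let $f,g\in C$ and $v_\alpha=w_\alpha(f)-w_\alpha(g)$. Then $\sum_\alpha v_\alpha=0$, and Lemma~\ref{lem:jumps} gives $|\sum_{\beta\le\alpha}v_\beta|\le\|f-g\|/r$ for all $\alpha$. Given $\varepsilon>0$, choose $\alpha_0<\dots<\alpha_n$ such that the numbers $|v_\alpha|$ with other indices add up to less than $\varepsilon$. The sums $s_i=\sum_{j\le i}v_{\alpha_j}$ satisfy $|s_i|\le\|f-g\|/r+\varepsilon$ and $|s_n|\le\varepsilon$, and
\[
 \sum_{i=0}^nv_{\alpha_i}y_{\alpha_i}
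 =s_ny_{\alpha_n}-\sum_{i=1}^ns_{i-1}(y_{\alpha_i}-y_{\alpha_{i-1}}).
\]
With $M=\sup_{y\in C}\|y\|$, condition (iii) yields $\|Tf-Tg\|\le\|f-g\|+\varepsilon(r+2M)$. Thus $T$ is nonexpansive.

Given $f$, let $\alpha$ be the first index with $d_\alpha(f)>0$. Then $w_\beta(f)=0$ for $\beta<\alpha$, so $Tf$ lies in the closed convex hull of $\{y_\beta:\beta\ge\alpha\}$. The function $d_\alpha$ vanishes on this hull, by (i) and convexity. Hence $Tf\ne f$.
\end{proof}

In a space of bounded functions, (iii) holds whenever, for each $t$, the values $y_\alpha(t)$ move monotonically along a segment of length at most $r$. Both of our applications are of this kind.

\begin{proposition}[Largest elements]
\label{prop:top}
Let $C\subset\ell_\infty(\Omega,\R)$ be nonempty, closed, bounded, convex, and stable under the pointwise maximum $\vee$. If $C$ has the FPP, then $C$ has a largest element.
\end{proposition}

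\begin{proof}
Every sequence $(x_n)$ in $C$ has an upper bound in $C$, namely any fixed point of the nonexpansive self-map
\[
 f\longmapsto\sum_{n=1}^\infty2^{-n}(f\vee x_n)=f+\sum_{n=1}^\infty2^{-n}(x_n-f)^+.
\]

Now consider a nonempty chain in $C$, and let $(x_\alpha)_{\alpha<\delta}$ be an increasing well-ordered cofinal family in it. Put
\[
 d_\alpha(f)=\|(x_\alpha-f)^+\|,\qquad d(f)=\sup_\alpha d_\alpha(f),\qquad r=\inf_{f\in C}d(f).
\]
The function $d$ reverses order. An upper bound $f_0\in C$ of a minimizing sequence therefore satisfies $d(f_0)=r$. The functions $y_\alpha=f_0\vee x_\alpha$ increase and lie between $f_0$ and $f_0+r$. If $r>0$, all the hypotheses of Lemma~\ref{lem:chain} hold, contrary to the FPP. So $r=0$, and $f_0$ is an upper bound of the chain.

By Zorn's lemma $C$ has a maximal element. It is the largest element because $C$ is stable under $\vee$.
\end{proof}

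\subsection{Boxes and dependence on a parameter}

Let $E$ be a finite-dimensional normed space. A \emph{box} in $\ell_\infty(\Gamma,E)$ is a bounded set of the form $\prod_{\gamma}D_\gamma$, with each $D_\gamma\subset E$ nonempty, compact, and convex. Closed balls are boxes, and so are nonempty intersections of boxes. The next lemma is a standard application of Kirk's argument \cite{Kirk}; compare \cite{Soardi}.

\begin{lemma}[Fixed points in boxes]
\label{lem:box}
Every box has the FPP.
\end{lemma}

\begin{proof}
Let $T$ be a nonexpansive self-map of a box. Compactness in each coordinate and Zorn's lemma give a minimal invariant box $A=\prod_\gamma A_\gamma$. Suppose that its diameter $d$ is positive, and put $\rho=nd/(n+1)$, where $n=\dim_\R E$.

Any $n+1$ of the sets $A_\gamma\cap B(v,\rho)$, $v\in A_\gamma$, contain the average of their centers. By Helly's theorem all of them have a common point. Hence
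\[
 A'=A\cap\bigcap_{x\in A}B(x,\rho)
\]
is a box, of diameter at most $\rho<d$. If $z\in A'$, the box $A\cap B(Tz,\rho)$ contains $T(A)$, so it is invariant and equals $A$. This says that $Tz\in A'$. Thus $A'$ is invariant, which contradicts minimality. So $A$ is a single point, fixed by $T$.
\end{proof}

\begin{lemma}[Nonexpansive choice of fixed points]
\label{lem:parameter}
Let $H\subset\ell_\infty(\N,\K)$ be a box, let $\Lambda$ be a subset of a Euclidean space, and let $S:\Lambda\times H\to H$ satisfy
\[
 \|S(\lambda,x)-S(\mu,y)\|\le\max\{|\lambda-\mu|,\|x-y\|\}.
\]
Then there is a nonexpansive map $\lambda\mapsto x^\lambda$ from $\Lambda$ to $H$ with $S(\lambda,x^\lambda)=x^\lambda$ for all $\lambda$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose such a map on a subset $\Lambda_0\subseteq\Lambda$, maximal under extension. Suppose that $\lambda\in\Lambda\setminus\Lambda_0$, and put
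\[
 H'=H\cap\bigcap_{\mu\in\Lambda_0}B(x^\mu,|\lambda-\mu|).
\]
This set is nonempty: extend each coordinate $\mu\mapsto x_n^\mu$ to $\lambda$ by Kirszbraun's theorem, and project the new value onto the $n$th factor of $H$. So $H'$ is a box. It is invariant under $S(\lambda,\cdot)$, because
\[
 \|S(\lambda,x)-x^\mu\|=\|S(\lambda,x)-S(\mu,x^\mu)\|\le|\lambda-\mu|\qquad(x\in H',\ \mu\in\Lambda_0).
\]
A fixed point in $H'$, given by Lemma~\ref{lem:box}, extends the map to $\lambda$. This is a contradiction.
\end{proof}

\section{A converse of Baillon's theorem}
\label{sec:median}

Scalars are real in this section. Let $\med(a,b,c)$ be the middle one of three real numbers. This function is nonexpansive for the maximum norm. If $l\le u$, then
\begin{equation}
 \med(l,a,u)=a+(l-a)^+-(a-u)^+
 \label{eq:med}
\end{equation}
is the point of $[l,u]$ nearest to $a$. A set $C\subset\ell_\infty(\Omega,\R)$ is \emph{median-stable} if it contains the pointwise median of any three of its members. Every sublattice is median-stable. For $x\in C$ and $r\ge0$, write $B_C(x,r)=\{g\in C:\|g-x\|\le r\}$.

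\begin{theorem}[Median-stable convex sets]
\label{thm:median}
A nonempty closed convex median-stable set $C\subset\ell_\infty(\Omega,\R)$ is hyperconvex if and only if all its balls $B_C(x,r)$ have the FPP.
\end{theorem}

Balls of a hyperconvex space are bounded and hyperconvex, so one implication is Baillon's theorem. The next two subsections prove the other.

\subsection{Truncation onto a ball}

For $x\in C$, $r\ge0$, and $t\in\Omega$, define
\[
 l_{x,r}(t)=\inf_{g\in B_C(x,r)}g(t),\qquad
 u_{x,r}(t)=\sup_{g\in B_C(x,r)}g(t),
\]
and put $P_{x,r}f=\med(l_{x,r},f,u_{x,r})$. The functions $l_{x,r}$ and $u_{x,r}$ need not belong to $C$.

\begin{lemma}[Truncation]
\label{lem:truncation}
Let $C$ be closed, convex, and median-stable, and suppose that its balls have the FPP. For $x,f\in C$ and $r,s\ge0$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|P_{x,r}f-f\|\le(\|f-x\|-r)^+$;
\item $\|l_{x,r}-l_{x,s}\|\le|r-s|$ and $\|u_{x,r}-u_{x,s}\|\le|r-s|$;
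\item $P_{x,r}f\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The segment from $x$ to $f$ contains a point of $B_C(x,r)$ at distance $(\|f-x\|-r)^+$ from $f$. That point lies between $l_{x,r}$ and $u_{x,r}$, which proves (a). For $s\ge r$, applying (a) to every $f\in B_C(x,s)$ gives (b).

For (c), let $D$ consist of the functions in $B_C(x,r)$ which lie pointwise between $x$ and $f$. This set is closed, bounded, and convex, and it contains $x$. The map $g\mapsto\med(x,g,f)$ is a nonexpansive retraction of $B_C(x,r)$ onto $D$, so $D$ has the FPP.

Put $\theta(t)=1$ if $f(t)\ge x(t)$, and $\theta(t)=-1$ otherwise. Multiplication by $\theta$ is a linear isometry, and
\[
 (\theta g)\vee(\theta h)=\theta\med(g,h,f)\in\theta D\qquad(g,h\in D).
\]
By Proposition~\ref{prop:top}, the set $\theta D$ has a largest element $\theta g_0$. Where $\theta(t)=1$, this means that
\[
 g_0(t)=\sup_{g\in B_C(x,r)}\med(x(t),g(t),f(t))=\min\{u_{x,r}(t),f(t)\}.
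\]
Where $\theta(t)=-1$, it means in the same way that $g_0(t)=\max\{l_{x,r}(t),f(t)\}$. Since $l_{x,r}\le x\le u_{x,r}$, we obtain $P_{x,r}f=g_0\in C$.
\end{proof}

\subsection{Simultaneous truncation onto relaxed balls}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Assume that the balls of $C$ have the FPP. Let $x_\alpha\in C$ and $r_\alpha\ge0$, indexed by an ordinal $\delta>0$, satisfy $\|x_\alpha-x_\beta\|\le r_\alpha+r_\beta$. By convexity, any two of the balls $B_C(x_\alpha,r_\alpha)$ meet.

\smallskip\noindent
\emph{The relaxed balls.} For $f\in C$, put
\[
 d_\alpha(f)=\sup_{\beta\le\alpha}(\|f-x_\beta\|-r_\beta)^+,\qquad
 \rho_\alpha(f)=r_\alpha+d_\alpha^-(f).
\]
The family $(d_\alpha(f))$ is increasing and bounded by $\|f-x_0\|+r_0$. Each $\rho_\alpha$ is a nonexpansive function of $f$, and $\rho_0(f)=r_0$. Write
\[
 l_\alpha^f=l_{x_\alpha,\rho_\alpha(f)},\qquad u_\alpha^f=u_{x_\alpha,\rho_\alpha(f)}.
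\]
The enlarged balls still meet in pairs, so $l_\alpha^f\le u_\beta^f$ for all $\alpha,\beta$. For a nonempty set $F\subseteq\delta$, define
\[
 T_Ff=\med\Big(\sup_{\alpha\in F}l_\alpha^f,\ f,\ \inf_{\alpha\in F}u_\alpha^f\Big),
\]
with pointwise suprema and infima, and let $T=T_\delta$. By Lemma~\ref{lem:truncation}(b), the map $T:C\to\ell_\infty(\Omega,\R)$ is nonexpansive. Since $l_\alpha^f\le Tf\le u_\alpha^f$,
\begin{equation}
 \|Tf-x_\alpha\|\le r_\alpha+d_\alpha^-(f)\qquad(\alpha<\delta).
 \label{eq:relaxed}
\end{equation}

\smallskip\noindent
\emph{Invariance of $C$.} If two compact intervals of $\R$ meet, the composition of their nearest point projections is the projection onto their intersection. For finite $F$, the function $T_Ff$ is therefore obtained from $f$ by applying the maps $P_{x_\alpha,\rho_\alpha(f)}$, $\alpha\in F$, one after another. Lemma~\ref{lem:truncation}(c) gives $T_Ff\in C$.

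Fix $f\in C$ and $\varepsilon>0$. By Lemma~\ref{lem:jumps}, there is a nonempty finite set $F$ outside which all jumps of $(d_\alpha(f))$ are at most $\varepsilon$. For $\alpha\notin F$, Lemma~\ref{lem:truncation}(a) bounds both $(l_\alpha^f-f)^+$ and $(f-u_\alpha^f)^+$ by
\[
 \big(\|f-x_\alpha\|-r_\alpha-d_\alpha^-(f)\big)^+\le d_\alpha(f)-d_\alpha^-(f)\le\varepsilon.
\]
By \eqref{eq:med},
\[
 T_Ff=f+\sup_{\alpha\in F}(l_\alpha^f-f)^+-\sup_{\alpha\in F}(f-u_\alpha^f)^+.
\]
Replacing $F$ by $\delta$ increases each of the two suprema by at most $\varepsilon$. Thus $\|Tf-T_Ff\|\le\varepsilon$. Since $C$ is closed, $Tf\in C$.

\smallskip\noindent
\emph{The common point.} By \eqref{eq:relaxed} with $\alpha=0$, the map $T$ sends $B_C(x_0,r_0)$ into itself. Let $f$ be a fixed point. Then \eqref{eq:relaxed} gives $d_\alpha(f)=d_\alpha^-(f)$ for every $\alpha$. All jumps vanish, so $d_\alpha(f)=0$ for every $\alpha$ by Lemma~\ref{lem:jumps}. Hence $f$ belongs to all the balls $B_C(x_\alpha,r_\alpha)$.
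\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for real scalars]
For every real $\lambda$ we have
\[
 \med(\lambda a,\lambda b,\lambda c)=\lambda\med(a,b,c).
\]
So the space \eqref{eq:G} is a closed median-stable subspace of $\ell_\infty(S,\R)$. By Theorem~\ref{thm:median}, it has the BFPP exactly when it is hyperconvex. The Nachbin--Goodner--Kelley theorem completes the proof.
\end{proof}

\begin{remark}
For $C=C(K,\R)$ one has $l_{x,r}=x-r$ and $u_{x,r}=x+r$, and Lemma~\ref{lem:truncation} is immediate. In that case the argument above needs only Lemma~\ref{lem:jumps}.
\end{remark}

\subsection{Majority operations}

\begin{proof}[Proof of Theorem~\ref{thm:majority}]
A hyperconvex Banach space has the BFPP. It is also a $C(K)$-space, and the pointwise median is a nonexpansive majority operation on it.

Conversely, let $m$ be a nonexpansive majority operation on $X$, and let $\Omega$ be the set of extreme points of $B_{X^*}$. By the Krein--Milman theorem, evaluation embeds $X$ isometrically in $\ell_\infty(\Omega,\R)$. In view of Theorem~\ref{thm:median}, it suffices to show that $m$ is the pointwise median on $\Omega$.

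Let $v=m(x_1,x_2,x_3)$ and $i\ne j$. Replacing $x_i$ and $x_j$ by $w$ changes the value of $m$ to $w$. Therefore
\begin{equation}
 \|v-w\|\le\max\{\|x_i-w\|,\|x_j-w\|\}\qquad(w\in X).
 \label{eq:majority}
\end{equation}
So a closed ball containing two of the arguments of $m$ contains its value. We now use the usual Helly argument for majority operations. Suppose that $n\ge3$ balls are given and that any $n-1$ of them meet. For $i=1,2,3$ choose $x_i$ in all the balls except possibly the $i$th. Then $m(x_1,x_2,x_3)$ lies in all $n$ balls. By induction, every finite family of pairwise intersecting balls has a common point. Lindenstrauss's theorem shows that $X^*$ is an $L_1$-space.

Fix $e\in\Omega$. Up to sign, it is the normalized indicator of an atom, so $X^*=\R e\oplus_1N$ for a closed subspace $N$. Let $z\in X^{**}$ vanish on $N$ and satisfy $z(e)=1$. Then
\[
 \|x+Rz\|=R+e(x)\qquad(x\in X,\ R\ge2\|x\|).
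\]
Take arbitrary $x_1,x_2,x_3\in X$, put $v=m(x_1,x_2,x_3)$, and fix $R\ge2\max_i\|x_i\|$ and $\varepsilon>0$. The principle of local reflexivity gives an operator $J$ from $\operatorname{span}\{x_1,x_2,x_3,z\}$ to $X$ with $\|J\|\le1+\varepsilon$, $Jx_i=x_i$, and $e(Jz)=1$. Taking $w=-R\,Jz$ in \eqref{eq:majority}, we get
\[
 R+e(v)\le\|v-w\|\le(1+\varepsilon)\big(R+\max\{e(x_i),e(x_j)\}\big).
\]
Let $\varepsilon\to0$, and apply the same argument to $-e$. It follows that $e(v)$ lies between $e(x_i)$ and $e(x_j)$ whenever $i\ne j$. Hence $e(v)=\med(e(x_1),e(x_2),e(x_3))$.
\end{proof}

\section{Complex \texorpdfstring{$G$}{G}-spaces and the BFPP characterization}
\label{sec:complex}

A nonzero complex $C(K)$-space is never hyperconvex, so Theorem~\ref{thm:median} cannot be applied to the whole space. We apply it to real segments, and use these to construct a function of constant modulus.

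\subsection{Normalization and real segments}

Let $X\ne\{0\}$ be a complex space of the form \eqref{eq:G}, and let $h:\CC\to\CC$ be bounded and continuous. The function $(z,w)\mapsto w\,h(z/w)$, with value $0$ for $w=0$, is continuous on $\CC^2$ and commutes with multiplication by complex scalars. With this convention at the zeros of $x$, it follows that
\begin{equation}
 x\,h(f/x)\in X\qquad(f,x\in X).
 \label{eq:calculus}
\end{equation}

Put $u(t)=\sup_{f\in B_X}|f(t)|$ and $\Omega=\{t\in S:u(t)>0\}$. On $\Omega$ we have $|f|\le|f|/u\le\|f\|$. So $f\mapsto(f/u)|_\Omega$ is a linear isometry, and it preserves \eqref{eq:calculus}. We may thus regard $X$ as a closed subspace of $\ell_\infty(\Omega,\CC)$ satisfying \eqref{eq:calculus} and
\begin{equation}
 \sup_{f\in B_X}|f(t)|=1\qquad(t\in\Omega).
 \label{eq:normalized}
\end{equation}

For $x\in X$, let $\sgn x$ equal $x/|x|$ where $x\ne0$, and $0$ elsewhere. Define
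\[
 Y_x=\{g\in\ell_\infty(\Omega,\R):|g|\le|x|,\ g\sgn x\in X\},\qquad
 \tau(x)=\min\{1,|x|\}\sgn x,
\]
and, for $f\in X$,
\[
 R_xf=x\med(-1,\operatorname{Re}(f/x),1).
\]
By \eqref{eq:calculus}, $R_xf\in X$. Its value at $t$ is the point of the segment $[-x(t),x(t)]$ nearest to $f(t)$.

\begin{lemma}[Segments and radial truncation]
\label{lem:segments}
If $X$ has the BFPP, then $Y_x$ is hyperconvex and $\tau(x)\in X$ for every $x\in X$.
\end{lemma}

\begin{proof}
The set $Y_x$ is closed and convex. For $g,g'\in Y_x$, apply \eqref{eq:calculus} with $f=(g-g')\sgn x$ and $h(z)=\min\{|z|,2\}$. This gives $|g-g'|\sgn x\in X$, so $Y_x$ is a sublattice.

The map $g\mapsto g\sgn x$ identifies $Y_x$ isometrically with a subset of $X$, and $R_x$ is a nonexpansive retraction onto that subset. It retracts each ball of $X$ centered in the subset onto the corresponding ball of $Y_x$. Hence the balls of $Y_x$ have the FPP, and $Y_x$ is hyperconvex by Theorem~\ref{thm:median}.

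For $f\in B_X$ and $t\in\Omega$, a suitable scalar $\lambda$ of modulus one gives
\[
 R_x(\lambda f)(t)=\min\{|f(t)|,|x(t)|\}\sgn x(t).
\]
By \eqref{eq:normalized}, the function $u_{0,1}$ associated with $C=Y_x$ is therefore $\min\{1,|x|\}$. Since $|x|\in Y_x$, Lemma~\ref{lem:truncation}(c) shows that $\min\{1,|x|\}=P_{0,1}|x|$ belongs to $Y_x$. Thus $\tau(x)\in X$.
\end{proof}

\subsection{Transfinite extension of phases}

\begin{proposition}[A unimodular element]
\label{prop:unit}
If $X$ has the BFPP, it contains a function of modulus one everywhere on $\Omega$.
\end{proposition}

\begin{proof}
Suppose not. Write $x\preceq y$ if $y(t)/x(t)\in[1,\infty)$ whenever $x(t)\ne0$. This is a partial order on $B_X$, and $x\preceq\tau(2x)$. Starting from $x_0=0$, we construct a strictly increasing family $(x_\alpha)_{\alpha<|X|^+}$ in $B_X$ with $\tau(2x_\alpha)\preceq x_{\alpha+1}$. Such a family cannot exist, by cardinality.

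\smallskip\noindent
\emph{Successor stages.} If $\tau(2x_\alpha)\ne x_\alpha$, take $x_{\alpha+1}=\tau(2x_\alpha)$. Otherwise $|x_\alpha|$ takes only the values $0$ and $1$, and by assumption $x_\alpha(t)=0$ for some $t$. Choose $f\in B_X$ with $f(t)\ne0$. Formula \eqref{eq:calculus} with $h(z)=z/\max\{1,|z|\}$ gives $|x_\alpha|f\in X$. We may then take $x_{\alpha+1}=x_\alpha+(1-|x_\alpha|)f$.

\smallskip\noindent
\emph{Limit stages: a reference function.} Let $\delta$ be a nonzero limit ordinal, and put
\[
 O=\bigcup_{\alpha<\delta}\{x_\alpha\ne0\},\qquad F_\alpha=\{|x_\alpha|=1\}.
\]
There is a function $\theta$ of modulus one on $O$ such that $x_\alpha=|x_\alpha|\theta$ on $O$ for all $\alpha<\delta$. The sets $F_\alpha$ increase. They cover $O$, because $|x_{\alpha+n}|\ge\min\{1,2^n|x_\alpha|\}$. It suffices to find $x_\delta\in B_X$ equal to $\theta$ on $O$.

The points $y_\alpha=x_\alpha$ and the functions $d_\alpha(f)=\sup_{F_\alpha}|f-\theta|$ satisfy conditions (i) and (iii) of Lemma~\ref{lem:chain}, with $C=B_X$ and $r=1$. Since $B_X$ has the FPP, condition (ii) must fail. So some $f\in B_X$ and $\eta>0$ satisfy $|f-\theta|\le1-\eta$ on $O$. Then $e=\tau(f/\eta)\in X$ has modulus one on $O$.

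\smallskip\noindent
\emph{Limit stages: correction of the phase.} Write $\theta=(g_1+ig_2)e$ on $O$, with $g_1,g_2$ real, and extend $g_1,g_2$ by zero. Each $x_\alpha$ vanishes outside $O$, so
\[
 |x_\alpha|g_1\sgn e=R_ex_\alpha\in X,\qquad
 |x_\alpha|\sgn e=e\min\{|x_\alpha/e|,1\}\in X.
\]
Hence the functions $z_\alpha^\pm=|x_\alpha|(g_1\pm1)$ belong to $Y_{2e}$. They satisfy
\[
 |z_\alpha^\pm-g_1|\le(1-|x_\alpha|)|g_1|+|x_\alpha|\le1,
\]
so their mutual distances are at most $2$. By Lemma~\ref{lem:segments}, some $k_1\in Y_{2e}$ lies within distance $1$ of all of them. On $F_\alpha$, the function $k_1$ is within $1$ of both $g_1+1$ and $g_1-1$. Therefore $k_1=g_1$ on $O$.

The same argument with $ie$ in place of $e$ gives $k_2\in Y_{2ie}$ with $k_2=g_2$ on $O$. The function $k_1\sgn e+k_2\sgn(ie)$ belongs to $X$ and equals $\theta$ on $O$. Its image under $\tau$ is the required $x_\delta$.
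\end{proof}

\subsection{The characterization and a vector-valued consequence}

\begin{lemma}[Sufficiency]
\label{lem:sufficiency}
If $K$ is compact and extremally disconnected and $E$ is finite-dimensional, then $C(K,E)$ has the BFPP.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set $K$ with the discrete topology. By Gleason's theorem \cite{Gleason}, the canonical surjection $\beta\Gamma\to K$ has a continuous right inverse. So $C(K,E)$ is isometric to the range of a contractive projection on $C(\beta\Gamma,E)=\ell_\infty(\Gamma,E)$. The unit ball of the latter space has the FPP by Lemma~\ref{lem:box}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for complex scalars]
Sufficiency is Lemma~\ref{lem:sufficiency}. Suppose that $X$ has the BFPP, and let $e\in X$ be given by Proposition~\ref{prop:unit}. The space $A=\{f/e:f\in X\}$ is isometric to $X$ and contains the constants. By \eqref{eq:calculus}, it is stable under composition with bounded continuous functions. Since its members are bounded, it is stable under conjugation and squaring.

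Thus $A$ is a unital commutative $C^*$-algebra, and $A\cong C(K,\CC)$ for a compact space $K$. Taking real parts shows that $C(K,\R)$ has the BFPP. By the real case and the Banach--Stone theorem, $K$ is extremally disconnected.
\end{proof}

The failure of the BFPP for noncompact $L$ in the next statement is due to DiPaulo \cite[Corollary~3.5]{DiPaulo}.

\begin{corollary}[Vector-valued functions]
Let $L$ be an infinite locally compact space and $E$ a nonzero Banach space. Then $C_0(L,E)$ has the BFPP if and only if $L$ is compact and extremally disconnected and $E$ is finite-dimensional.
\end{corollary}

\begin{proof}
Sufficiency is Lemma~\ref{lem:sufficiency}. Assume the BFPP. The space $C_0(L,\R)$ is isometric to the range of a real-linear contractive projection on $C_0(L,E)$, so it has the BFPP. By Theorem~\ref{thm:main} and the Banach--Stone theorem, $L$ is compact and extremally disconnected.

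Suppose that $\dim E=\infty$. Choose unit vectors $v_n\in E$ at mutual distances at least $1/2$, and nonzero functions $g_n\in C(L,[0,1])$ with $g_ng_k=0$ for $n\ne k$. Put $g=\sum_n2^{-n}g_nv_n$. As in \cite[Theorem~3.2]{AJLMS}, the formula
\[
 (Tf)(t)=(1-\|g(t)\|)f(t)+g(t)
\]
defines a nonexpansive self-map of the unit ball. A fixed point equals $v_n$ wherever $g_n>0$. This is impossible, because its range is compact.
\end{proof}

\section{Hyperplanes of \texorpdfstring{$\ell_\infty$}{l-infinity} and the limits of the characterization}
\label{sec:hyperplanes}

Fix $a\in\ell_1$ with $\|a\|_1\le1$, and put
\[
 \varphi(x)=x(\UU)-\sum_na_nx_n,\qquad N=\{n:a_n\ne0\}.
\]
Thus $W_a=\ker\varphi$. Theorem~\ref{thm:hyperplanes} is the combination of Lemma~\ref{lem:geometry} with Propositions~\ref{prop:positive}, \ref{prop:negative}, and~\ref{prop:complex-example}.

For real scalars we may normalize the signs. Multiplication by $\epsilon\in\{-1,1\}^\N$ maps $W_a$ isometrically onto $W_{a'}$, where $a'_n=\epsilon(\UU)\epsilon_na_n$. Take $\epsilon_n=-1$ exactly when $a_n<0$. Then $a'=-|a|$ if $\{n:a_n<0\}\in\UU$, and $a'=|a|$ otherwise. So only three real cases need to be considered:
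\begin{enumerate}[label=\textup{(\Roman*)}]
\item $a\le0$ and $N\in\UU$;
\item $a\ge0$ and $\|a\|_1=1$;
\item $a\ge0$ and $\|a\|_1<1$.
\end{enumerate}

\subsection{Linear geometry}

\begin{lemma}[Duals and extreme points]
\label{lem:geometry}
Over either scalar field, $W_a$ is an $L_1$-predual. If $|a_n|<1$ for all $n$, it is not linearly isometric to any space $C(K,\K)$. In case \textup{(I)}, its unit ball has no extreme point.
\end{lemma}

\begin{proof}
Identify $\ell_\infty^*$ with the Radon measures on $\beta\N$, so that $\varphi=\delta_{\UU}-a$ and $W_a^*=\ell_\infty^*/\K\varphi$. Each coset contains exactly one measure $\mu$ with $\mu(\{\UU\})=0$. For this measure,
\[
 \|\mu+s\varphi\|=|s|+\|\mu-sa\|\ge\|\mu\|\qquad(s\in\K).
\]
Hence $W_a^*$ is isometric to the band of measures without an atom at $\UU$, which is an $L_1$-space.

In this model each $\delta_n$ is an extreme point of the dual ball, and the weak$^*$ limit of $(\delta_n)$ along $\UU$ is $a$. If all $|a_n|<1$, this limit is not extreme. In the dual ball of $C(K,\K)$, however, the extreme points form a weak$^*$ closed set.

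In case (I), suppose that $x$ is an extreme point of $B_{W_a}$. Any two coordinates support a nonzero element of $W_a$, so $|x_n|<1$ for at most one $n$. Thus $|x(\UU)|=1$, and we may assume that $x(\UU)=1$. Then $\sum_na_nx_n=1$, which forces $x_n=-1$ on $N$. Since $N\in\UU$, this gives $x(\UU)=-1$, a contradiction.
\end{proof}

\subsection{Fixed points by continuation}

A nonexpansive self-map of $B_{W_a}$ extends to the ball of $\ell_\infty$, but a fixed point of the extension may lie outside $W_a$. We deform the fixed point equation until its solution meets $W_a$, and then show that the deformation has no effect at that solution.

\begin{proposition}[The positive cases]
\label{prop:positive}
In case \textup{(I)}, every nonempty intersection of closed balls of $W_a$ has the FPP. In case \textup{(II)}, $W_a$ has the BFPP.
\end{proposition}

\begin{proof}
Let $C$ be the given intersection in case (I), and the unit ball in case (II). Then $C=H\cap W_a$ for a box $H=\prod_n[l_n,u_n]$, with $H=[-1,1]^\N$ in case (II). Let $T:C\to C$ be nonexpansive. Extending each coordinate of $T$ by McShane's formula and truncating it to $[l_n,u_n]$, we obtain a nonexpansive extension $\widetilde T:H\to H$.

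\smallskip\noindent
\emph{The path of solutions.} Put $R=\max\{\|l\|,\|u\|\}$. For $c\in[-2R,2R]$ and $y\in H$, define
\[
 G(c,y)_n=
 \begin{cases}
  \med\big(l_n,\med(c-R,y_n,c+R),u_n\big),&n\in N,\\
  y_n,&n\notin N.
 \end{cases}
\]
The map $G$ takes values in $H$ and is nonexpansive for the maximum metric. We have $G(c,y)\ge y$ for $c\ge0$, and $G(c,y)\le y$ for $c\le0$. On $N$, the sequences $G(2R,y)$ and $G(-2R,y)$ equal $u$ and $l$, respectively. Lemma~\ref{lem:parameter} gives a norm-continuous path $c\mapsto x^c$ in $H$ with
\[
 x^c=G(c,\widetilde Tx^c).
\]
Put $v^c=x^c-\widetilde Tx^c$. This sequence is supported on $N$, and either $v^c\ge0$ or $v^c\le0$. If $\varphi(x^c)=0$, then $x^c$ and $\widetilde Tx^c=Tx^c$ both lie in $C$, and so $\varphi(v^c)=0$. We look for $c$ with $\varphi(x^c)=0$ and $v^c=0$.

\smallskip\noindent
\emph{Case \textup{(I)}.} Here $\varphi(x)=x(\UU)+\sum_n|a_n|x_n$ is a positive functional which depends only on the coordinates in $N$. Since $C\ne\varnothing$,
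\[
 \varphi(x^{-2R})=\varphi(l)\le0\le\varphi(u)=\varphi(x^{2R}).
\]
Choose $c$ with $\varphi(x^c)=0$. Then $\sum_n|a_n||v_n^c|\le|\varphi(v^c)|=0$, and hence $v^c=0$.

\smallskip\noindent
\emph{Case \textup{(II)}.} Now $R=1$. If $\varphi(x^0)=0$, take $c=0$. Suppose that $\varphi(x^0)>0$; the other sign is treated symmetrically with negative parameters. Since $\varphi(x^2)=x^2(\UU)-1\le0$, there is a least $c\in(0,2]$ with $\varphi(x^c)=0$.

Let $0\le b<c$. For $n\in N$ we have $x_n^b=\max\{(\widetilde Tx^b)_n,b-1\}$. As $\varphi(x^b)>0$,
\[
 x^b(\UU)>\sum_na_nx_n^b\ge b-1.
\]
So the set $\{n:x_n^b>b-1\}$ belongs to $\UU$, and $v^b$ vanishes on it. Thus $v^b(\UU)=0$. Letting $b\uparrow c$ gives $v^c(\UU)=0$. Now $\varphi(v^c)=0$ reads $\sum_na_nv_n^c=0$. Since $v^c$ is nonnegative and supported on $N$, we conclude that $v^c=0$.
\end{proof}

\subsection{A fixed-point-free map in the remaining case}

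\begin{proposition}[The negative case]
\label{prop:negative}
In case \textup{(III)}, $W_a$ fails the BFPP.
\end{proposition}

\begin{proof}
Put $\rho=1-\|a\|_1>0$. The isometry $x\mapsto\mathbf1-x$ maps $B_{W_a}$ onto
\[
 D=\Big\{w\in[0,2]^\N:w(\UU)=\rho+\sum_na_nw_n\Big\}.
\]
For $w\in D$ and $s\ge0$, put
\[
 \psi_w(s)=\rho+\sum_na_n\min\Big\{\frac{n}{n+1}w_n,\,s\Big\}.
\]
This self-map of $[0,\infty)$ has Lipschitz constant at most $\|a\|_1<1$. It therefore has a unique fixed point $L(w)$, and $\psi_w(s)\le s$ implies $L(w)\le s$. Since $\psi_w\le w(\UU)$ everywhere, we get $L(w)\le w(\UU)$. Define
\[
 (Tw)_n=\min\Big\{\frac{n}{n+1}w_n,\,L(w)\Big\}.
\]
Then $(Tw)(\UU)=L(w)=\rho+\sum_na_n(Tw)_n$, so $Tw\in D$.

If $d=\|w-w'\|$, then $\psi_{w'}(L(w)+d)\le\psi_w(L(w))+d=L(w)+d$. Hence $L(w')\le L(w)+d$. So $L$, and with it $T$, is nonexpansive. A fixed point of $T$ would satisfy $w_n\le nw_n/(n+1)$ for all $n$, that is, $w=0$. But $0\notin D$.
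\end{proof}

\subsection{A complex example}

For complex scalars, Brouwer's theorem takes the place of the intermediate value theorem.

\begin{proposition}
\label{prop:complex-example}
The space $Z=\{x\in\ell_\infty(\N,\CC):x(\UU)=(x_1+x_2)/2\}$ has the BFPP.
\end{proposition}

\begin{proof}
Here $\varphi(x)=x(\UU)-(x_1+x_2)/2$. Let $\mathbb D$ be the closed unit disc, let $P:\CC\to\mathbb D$ be the nearest point projection, and put $H=\mathbb D^\N$. Let $T:B_Z\to B_Z$ be nonexpansive.

\smallskip\noindent
\emph{Extension.} Direct the sets $A\in\UU$ with $1,2\notin A$ by reverse inclusion. Let $Q_Ax$ equal $(x_1+x_2)/2$ on $A$, and $x$ elsewhere. Each $Q_A:H\to B_Z$ is nonexpansive, and $Q_Ax\to x$ in norm for $x\in B_Z$. Let $\widetilde Tx$ be the coordinatewise limit of $TQ_Ax$ along a fixed ultrafilter containing the tails of this directed set. Then $\widetilde T:H\to H$ is a nonexpansive extension of $T$.

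\smallskip\noindent
\emph{Reduction to two coordinates.} Apply Lemma~\ref{lem:parameter} with $\Lambda=\mathbb D^2$ and
\[
 S(\xi,x)=\big(\xi_1,\xi_2,(\widetilde Tx)_3,(\widetilde Tx)_4,\dots\big).
\]
We obtain a continuous map $\xi\mapsto x^\xi$ such that $x^\xi$ begins with $\xi_1,\xi_2$ and agrees with $\widetilde Tx^\xi$ in all later coordinates. For each $k\in\N$, Brouwer's theorem gives $\xi^k\in\mathbb D^2$ with
\begin{equation}
 \xi_j^k=P\big((\widetilde Tx^{\xi^k})_j+c_k\big)\quad(j=1,2),\qquad\text{where }c_k=k\,\varphi(x^{\xi^k}).
 \label{eq:brouwer}
\end{equation}
Pass to a subsequence along which $\xi^k\to\xi$, and along which either $c_k\to c\in\CC$, or $|c_k|\to\infty$ and $c_k/|c_k|\to\omega$. Put $x=x^\xi$ and $y=\widetilde Tx$.

\smallskip\noindent
\emph{The limit lies in $Z$.} In the first alternative, $\varphi(x)=\lim c_k/k=0$. In the second, \eqref{eq:brouwer} gives $x_1=x_2=\omega$, and $\varphi(x)=|\varphi(x)|\omega$. Then $x(\UU)=(1+|\varphi(x)|)\omega$ lies in $\mathbb D$, so again $\varphi(x)=0$. Thus $x\in B_Z$ and $y=Tx\in B_Z$. Since $y_n=x_n$ for $n\ge3$, we have $y(\UU)=x(\UU)$, and therefore
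\begin{equation}
 y_1+y_2=x_1+x_2.
 \label{eq:sum}
\end{equation}

\smallskip\noindent
\emph{The limit is fixed.} In the second alternative, \eqref{eq:sum} gives $y_1=y_2=\omega$, because $\omega$ is an extreme point of $\mathbb D$. In the first, $x_j=P(y_j+c)$ with $y_j\in\mathbb D$. The variational inequality for $P$ then gives
\[
 |x_j-y_j|^2\le\operatorname{Re}\big(\overline c\,(x_j-y_j)\big)\qquad(j=1,2).
\]
By \eqref{eq:sum}, the right-hand sides add up to zero. In both alternatives $Tx=x$.
\end{proof}

\begin{remark}[Scope of the results]
Take $a_n=-2^{-n}$. In the real space $W_a$, every finite family of pairwise intersecting closed balls has a common point, and every nonempty intersection of closed balls has the FPP. Yet $W_a$ is not hyperconvex. So neither median stability in Theorem~\ref{thm:median} nor the majority operation in Theorem~\ref{thm:majority} can be replaced by the finite intersection property, even if the FPP is required on all such intersections. We do not obtain a description of all $L_1$-preduals with the BFPP.
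\end{remark}

\end{document}
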